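\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\ndemi}{\frac{n}{2}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title[Scattering poles and positive Yamabe type]{A short proof of the spectral characterization of positive Yamabe type for Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou and Qing proved that a conformally compact Einstein manifold of dimension $n+1>3$ has conformal infinity of positive Yamabe type exactly when its first real scattering pole is less than $\ndemi-1$. We give a short proof. One growth estimate, obtained from the second variation of length, excludes all real resonances $s\geq\ndemi-1$ at once. For the converse, a first zero argument in the order of the fractional conformal Laplacian produces a metric of positive scalar curvature. The same two arguments give the positivity properties of this operator.
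\end{abstract}

\maketitle

\section{Introduction}

For a convex co-compact hyperbolic manifold $\Gamma\backslash\hh^{n+1}$, the sign of the scalar curvature at infinity is governed by the size of the limit set. By work of Schoen--Yau \cite{SY} and Nayatani \cite{Na}, the conformal infinity is of positive Yamabe type, meaning that it contains a metric of positive scalar curvature, precisely when the limit set has dimension less than $\ndemi-1$. This dimension also locates the first scattering pole; see \cite{GQ} for the history.

A general conformally compact Einstein manifold has no limit set, but it still has a spectrum and scattering poles. Lee \cite{Le} showed that nonnegative Yamabe type at infinity rules out $L^2$ eigenvalues, and asked for a sharp spectral condition. Guillarmou and Qing \cite{GQ} found it. The purpose of this note is to give a simpler proof of their theorem.

We first fix the notation. Let $\bar X$ be a compact connected manifold of dimension $n+1>3$, with interior $X$ and boundary $M$. A metric $g$ on $X$ is \emph{conformally compact Einstein} if $\Ric(g)=-ng$ and $x^2g$ extends to a smooth metric on $\bar X$, where $x$ is a defining function of $M$. The conformal class of $x^2g|_{TM}$ is the \emph{conformal infinity}. Each metric $\hat g$ in this class determines a choice of $x$ near $M$ for which
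\begin{equation}\label{normal}
g=x^{-2}(dx^2+g_x),\qquad g_x=\hat g-x^2\hat A+O(x^3),
\end{equation}
see \cite{Gr}. Here $\hat A$ is the Schouten tensor of $\hat g$. Its trace is $\hat J=\hat R/(2(n-1))$, where $\hat R$ is the scalar curvature. Our Laplacians are nonnegative, and $R(s)=(\Delta_g-s(n-s))^{-1}$ is the resolvent, continued meromorphically from $\Rea s>n$. For generic $s$ with $\Rea s>\ndemi$ and for $f\in C^\infty(M)$, the problem
\begin{equation}\label{poisson}
\Delta_gv=s(n-s)v,\qquad v=x^{n-s}F+x^sG,\qquad F,G\in C^\infty(\bar X),\quad F|_M=f,
\end{equation}
has a unique solution $v$. The scattering operator is $S(s)f=G|_M$, and the \emph{fractional conformal Laplacian} is the meromorphic family
\[
P(\alpha)=d_\alpha\, S\Big(\frac{n+\alpha}2\Big),\qquad d_\alpha=2^\alpha\frac{\Gamma(\alpha/2)}{\Gamma(-\alpha/2)}.
\]
The factor $d_\alpha$ is finite and negative for $|\alpha|<2$, and $d_0=-1$.

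A real number $s<\ndemi$ is a \emph{scattering pole} if $2s-n$ is a pole of $P$, and a real number $s\geq\ndemi$ is one if it is a pole of $R$. The \emph{first} real scattering pole is the largest. The poles do not depend on $\hat g$. In \cite{GQ} the definition is worded in terms of $P$ alone, but the proof there reads it as we do: it identifies the poles of $P$ and $R$ for $s>\ndemi$, and takes the absence of a pole at $\ndemi$ to give $P(0)=\Id$. Without this reading the theorem is false; see Remark \ref{example}.

\begin{theorem}[Guillarmou--Qing]\label{main}
The conformal infinity of a conformally compact Einstein manifold of dimension $n+1>3$ is of positive Yamabe type if and only if there is no scattering pole in $[\ndemi-1,\infty)$.
\end{theorem}

The second theorem of \cite{GQ} follows with little extra work.

\begin{theorem}[Guillarmou--Qing]\label{second}
Under the equivalent conditions of Theorem \ref{main}, for $0<\alpha\leq2$:\\
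{\rm(a)} all eigenvalues of $P(\alpha)$ are positive;\\
{\rm(b)} $P(\alpha)1>0$ whenever $\hat R>0$;\\
{\rm(c)} the lowest eigenvalue is simple and has a positive eigenfunction;\\
{\rm(d)} the Green function of $P(\alpha)$ is nonnegative.
\end{theorem}

\begin{remark}
As in \cite{GQ}, the Einstein equation is used only through the inequality $\Ric(g)\geq-ng$ and the expansion \eqref{normal}.
\end{remark}

The proof in \cite{GQ} starts from Lee's positive solution of $(\Delta_g+n+1)u=0$, its boundary expansion, and a gradient estimate obtained from Bochner's formula. It then treats three ranges separately. The range $s>\ndemi$ is Lee's theorem. The point $s=\ndemi$ is handled with a logarithmic barrier and unique continuation at infinity, and the range $s<\ndemi$ with another barrier and Gohberg--Sigal theory. The converse follows the spectrum of $P(\alpha)$ as the order varies. Later work on the positivity of these operators, such as \cite{CC,WF}, builds on the same circle of ideas.

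The proof of Theorem \ref{main} below needs none of these ingredients. We compare a solution of $\Delta_gv=s(n-s)v$ with the exponential of the distance to a level set of $x$. The comparison holds for every $s>0$, so the three ranges become one. For the converse we show that the single function $P(-\alpha)1$ stays positive as $\alpha$ goes from $0$ to $2$. From scattering theory we take only the general facts (S1)--(S3) of Section \ref{sec3}, which do not involve the sign of any curvature.

Several of the ideas have precedents. The mean curvature of the level sets of $x$ was exploited by Witten--Yau \cite{WY} and Cai--Galloway \cite{CG}, and X.~Wang \cite{WX} used the distance to these level sets to reprove Lee's theorem. Lemma \ref{growth} is a form of the Laplacian comparison theorem for the distance to a boundary \cite{Ka}. Inspecting the $x^2$ term at a boundary maximum is the idea of \cite[Lemma 3.5]{GQ}. Maximum principles for $P(\alpha)$ are developed in \cite{GoQ,CC}, and first zero arguments along a path of conformal metrics appear in \cite{GM,CC}. What we add is the uniform treatment of all $s\geq\ndemi-1$ and the first zero argument in the order $\alpha$.

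Section \ref{sec2} contains the growth estimate. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{second} in Section \ref{sec4}.

\section{Growth of generalized eigenfunctions}\label{sec2}

In this section all functions are real. Mean curvature is the trace of the second fundamental form $\mathrm{II}$, with the sign that makes it positive for Euclidean balls.

\begin{lemma}\label{growth}
Let $(\Omega,g)$ be a compact connected manifold of dimension $n+1$ with $\Ric(g)\geq-ng$, whose boundary is nonempty and has mean curvature $H>n$. Let $r$ be the distance to $\pl\Omega$. If $\sigma>0$ and $v\in C^\infty(\Omega)$ satisfies $\Delta_gv=\sigma(n-\sigma)v$, then
\[
|v|\leq e^{\sigma r}\max_{\pl\Omega}|v|.
\]
\end{lemma}

\begin{proof}
Otherwise $e^{-\sigma r}|v|$ has a positive maximum at an interior point $p$. Multiply $v$ by a constant so that this maximum is $1$ and $v(p)>0$. Near $p$ the function $u=\sigma^{-1}\log v$ is smooth and $u\leq r$, with equality at $p$. Hence
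\[
\operatorname{length}(c)-u(q)\geq0
\]
for every curve $c$ from $\pl\Omega$ to a point $q$ near $p$. Equality holds for a shortest unit speed geodesic $\gamma:[0,\ell]\to\Omega$ from $\pl\Omega$ to $p$.

The first variation gives $\nabla u(p)=\gamma'(\ell)$. Moving $q$ along the geodesic $\gamma$ gives $\nabla^2u(\gamma',\gamma')\leq0$ at $p$. Now let $E_1,\dots,E_n$ be parallel orthonormal fields normal to $\gamma$. Vary $\gamma$ in the direction $e^{-t}E_i$, keeping the initial point on $\pl\Omega$ and moving $q$ along a geodesic. With $K$ the sectional curvature, the second variation gives
\[
0\leq\int_0^\ell e^{-2t}\big(1-K(E_i,\gamma')\big)\,dt-\mathrm{II}(E_i,E_i)-e^{-2\ell}\,\nabla^2u(E_i,E_i).
\]
Summing over $i$ and using $\Ric(g)\geq-ng$, we get
\[
e^{-2\ell}\sum_{i=1}^n\nabla^2u(E_i,E_i)\leq n(1-e^{-2\ell})-H<-ne^{-2\ell}.
\]
Thus $\Delta_gu(p)>n$. But the equation for $v$ says that $\Delta_gu=n-\sigma+\sigma|\nabla u|^2$, and this equals $n$ at $p$.
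\end{proof}

We apply the lemma to $X_\eps=\{x\geq\eps\}$ for small $\eps$. By \eqref{normal}, the level sets of $x$ have mean curvature
\begin{equation}\label{H}
H=n-x\pl_x\log\sqrt{\det g_x}=n+\hat Jx^2+O(x^3).
\end{equation}

\begin{proposition}\label{max}
Assume $\hat R>0$ and $\sigma>0$. Let $v=x^\sigma F$ solve $\Delta_gv=\sigma(n-\sigma)v$ in $X$, with $F$ continuous on $\bar X$. Then $|F|\leq\max_M|F|$ near $M$. If $F|_M=0$, then $v=0$.
\end{proposition}

\begin{proof}
By \eqref{H}, $H>n$ in a collar $0<x<\eps_0$. For $\eps<x<\eps_0$ and $y\in M$, the distance from $(x,y)$ to $\pl X_\eps$ is at most $\log(x/\eps)$. So Lemma \ref{growth} gives $|F(x,y)|\leq\max_M|F(\eps,\cdot)|$, and we let $\eps\to0$. If $F|_M=0$, then $v$ vanishes in the collar, and hence on $X_\eps$ by the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Near $M$ we have $\Delta_g=-(x\pl_x)^2+Hx\pl_x+x^2\Delta_{g_x}$. Suppose that $F=f+f_1x+f_2x^2+O(x^3)$ is smooth and $(\Delta_g-\sigma(n-\sigma))(x^\sigma F)=O(x^\infty)$. By \eqref{H}, the coefficients of $x^{\sigma+1}$ and $x^{\sigma+2}$ give
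\begin{equation}\label{taylor}
(2\sigma+1-n)f_1=0,\qquad 2(2\sigma+2-n)f_2=(\Delta_{\hat g}+\sigma\hat J)f.
\end{equation}

We recall the standard facts that we use. Let $\dot C^\infty(\bar X)$ be the space of smooth functions vanishing to infinite order at $M$.

\begin{itemize}
\item[(S1)] For $\phi\in\dot C^\infty(\bar X)$, the family $x^{-s}R(s)\phi\in C^\infty(\bar X)$ is meromorphic in $\Rea s>\frac{n-3}2$. The spectrum of $\Delta_g$ below $\frac{n^2}4$ consists of the numbers $s(n-s)$ with $s>\ndemi$ a pole of $R$. See \cite{MM}, \cite[Proposition 3.1]{GZ} and \cite[Proposition 1.3]{Gu}; the last applies because $g_x$ is even modulo $O(x^3)$.

\item[(S2)] In the strip $\frac{n-3}2<\Rea s<\ndemi+1$, the solution of \eqref{poisson} and its continuation are obtained as follows \cite[Section 3]{GZ}. There is a family $F=f+O(x^2)\in C^\infty(\bar X)$, holomorphic in $s$, such that $\phi_s=(\Delta_g-s(n-s))(x^{n-s}F)$ lies in $\dot C^\infty(\bar X)$, and then $x^sG=-R(s)\phi_s$. (The family $F$ has no pole at $\frac{n+1}2$, since \eqref{taylor} is solved by $f_1=0$.) In particular, in this strip $S$ is regular wherever $R$ is.

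\item[(S3)] One has $P(\alpha)P(-\alpha)=\Id$. If $R$ is regular at $\ndemi+1$, then $P$ is regular at $2$ and $P(2)$ is the Yamabe operator $L=\Delta_{\hat g}+(\ndemi-1)\hat J$. See \cite[Theorem 1 and Section 3]{GZ}.
\end{itemize}

\begin{proposition}\label{nopole}
If $\hat R>0$, there is no scattering pole in $[\ndemi-1,\infty)$, and $R$ is regular on this whole interval.
\end{proposition}

\begin{proof}
Suppose that $R$ has a real pole $\sigma\geq\ndemi-1$; note that $\sigma>0$. Choose a real $\phi\in\dot C^\infty(\bar X)$ such that $F_s=x^{-s}R(s)\phi$ has a pole at $\sigma$, and let $F\neq0$ be its leading Laurent coefficient. Then $F$ is real and smooth on $\bar X$, and $v=x^\sigma F$ solves $\Delta_gv=\sigma(n-\sigma)v$. By \eqref{taylor}, $\pl_xF_s|_M=0$ for generic $s$, so $F=f+f_2x^2+O(x^3)$.

By Proposition \ref{max}, $f\neq0$. Changing the sign of $\phi$ if necessary, pick $y\in M$ with $f(y)=\max|f|>0$. The same proposition gives $F(x,y)\leq f(y)$ for small $x$, so $f_2(y)\leq0$. Since $\Delta_{\hat g}f(y)\geq0$, we obtain from \eqref{taylor} the contradiction
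\[
0\geq2(2\sigma+2-n)f_2(y)=\Delta_{\hat g}f(y)+\sigma\hat J(y)f(y)>0.
\]

So $R$ is regular on $[\ndemi-1,\infty)$. By (S2), $P$ is regular on $(-2,2)$. If $P(-\alpha)h$ had a pole at $\alpha=2$ for some $h$, then by (S3) its leading coefficient would be a nonzero element of $\ker L$. This is impossible because $\hat R>0$.
\end{proof}

This proves one implication. For the other, $\hat g$ is any representative of the conformal infinity.

\begin{proposition}\label{positive}
Assume that there is no scattering pole in $[\ndemi-1,\infty)$. Then $P(-\alpha)h>0$ for every $\alpha\in[0,2]$ and every positive $h\in C^\infty(M)$.
\end{proposition}

\begin{proof}
By the hypothesis, (S2) and (S3), $P$ is regular on $[-2,2]$. We first check that $P(0)=\Id$. At $s=\ndemi$, the solution in (S2) is $v=x^{n/2}(F+G)$. For $\phi\in C_c^\infty(X)$, the function $R(\ndemi)\phi$ also lies in $x^{n/2}C^\infty(\bar X)$, so Green's formula for these two functions gives $\int_{X_\eps}v\phi=O(\eps)$. Hence $v=0$, that is, $S(\ndemi)=-\Id$.

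The real functions $P(-\alpha)h$ depend continuously on $\alpha$ and equal $h$ at $\alpha=0$. If the claim fails, there is a least $\alpha\in(0,2]$ for which $f=P(-\alpha)h$ has a zero $y$. Then
\[
f\geq0,\qquad f(y)=0,\qquad P(\alpha)f=h>0.
\]
If $\alpha=2$, this is absurd, since $Lf(y)=\Delta_{\hat g}f(y)\leq0$.

If $\alpha<2$, put $s=\frac{n+\alpha}2$, and let $v$ and $v_1$ solve \eqref{poisson} with data $f$ and $1$. For $\delta>0$ the solution $v+\delta v_1$ is positive near $M$. Its negative part $w$ therefore has compact support, and $\int|\nabla w|^2=s(n-s)\int w^2$. But $s(n-s)<\frac{n^2}4$, and $\Delta_g\geq\frac{n^2}4$ by (S1), so $w=0$. Letting $\delta\to0$ gives $v\geq0$. On the other hand $F(x,y)=O(x^2)$, so
\[
x^{-s}v(x,y)=O(x^{2-\alpha})+G(x,y)\longrightarrow h(y)/d_\alpha<0\qquad\text{as }x\to0,
\]
a contradiction.
\end{proof}

In particular $f=P(-2)1$ is positive and satisfies $Lf=1$. Thus $f^{4/(n-2)}\hat g$ has positive scalar curvature, and Theorem \ref{main} is proved. \qed

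\begin{remark}\label{example}
We comment on the poles of $P$ alone; this is not used elsewhere. Under positive Yamabe type, Proposition \ref{nopole} and \cite[Proposition 3.6]{GZ} show that $P$ has no pole in $[-2,\infty)$, apart from the locally determined poles at odd integers that odd terms of $g_x$ can create. The converse fails, because $P$ is regular at $0$ even when $R$ has a pole at $\ndemi$. Poles of $R$ at $\ndemi$ with negative Yamabe type are also exhibited in \cite{Ji}.

Here is a counterexample. The Bolza surface has first positive eigenvalue $3.83\ldots$ in curvature $-1$ \cite{SU}. Let $N$ be the product of two copies scaled to curvature $-3$, and let $\tilde N$ be a connected double cover of $N$. Let $X=(\rr^3\times\tilde N)/\mathbb Z_2$, where the deck transformation acts on $\rr^3$ by $-1$. The metric
\[
g=dt^2+\sinh^2t\;g_{S^2}+\cosh^2t\;g_N
\]
is conformally compact Einstein, with $n=6$, $x=2e^{-t}$ and $\hat R=-10$. Separate variables with a spherical harmonic of degree $k$ and an eigenfunction on $\tilde N$ of parity $(-1)^k$ and eigenvalue $\lambda$. With $s=3+\frac\alpha2$ and $\beta_\pm=\frac k2+\frac34\pm\frac12\sqrt{9/4-\lambda}$, the regular radial solution is
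\[
\tanh^kt\,\cosh^{-s}t\;{}_2F_1\big(\beta_++\tfrac\alpha4,\ \beta_-+\tfrac\alpha4;\ k+\tfrac32;\ \tanh^2t\big).
\]
By the connection formula at $\tanh^2t=1$, the operator $P(\alpha)$ acts on this mode by
\[
2^\alpha\,\frac{\Gamma(\beta_++\alpha/4)\,\Gamma(\beta_-+\alpha/4)}{\Gamma(\beta_+-\alpha/4)\,\Gamma(\beta_--\alpha/4)}.
\]
A real pole $\alpha\geq-2$ requires $k(k+1)+\lambda\leq2$. Since $\lambda>0$ when $k=1$, and $N$ has no eigenvalue in $(0,2]$, only the constant mode remains. For that mode $\beta_-=0$ and $\beta_+=\frac32$, so the multiplier is regular for $\alpha>-4$; it equals $-1$ at $\alpha=0$. Thus $P$ has no pole in $[-2,\infty)$, although the Yamabe type is negative.
\end{remark}

\section{Proof of Theorem \ref{second}}\label{sec4}

Here we also use that, for $0<\alpha\leq 2$, the operators $P(\pm\alpha)$ are self-adjoint classical pseudodifferential operators with principal symbols $|\xi|^{\pm\alpha}$ \cite{JSB,GZ}. The Green function of $P(\alpha)$ is the kernel of $P(-\alpha)$, so (d) is immediate from Proposition \ref{positive}.

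Statements (a) and (b) come from the following maximum principle.

\begin{lemma}\label{boundarymax}
Assume $\hat R>0$ and $0<\alpha\leq2$. If $f\in C^\infty(M)$ is real and $f(y)=\max|f|>0$, then $P(\alpha)f(y)>0$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=2$. For $\alpha<2$, let $v$ solve \eqref{poisson} with $s=\frac{n+\alpha}2$. Applying \eqref{taylor} to $x^{n-s}F$ and to $x^sG$, we find
\[
x^{s-n}v=f+\frac{P(\alpha)f}{d_\alpha}\,x^\alpha+\frac{(\Delta_{\hat g}+(n-s)\hat J)f}{2(2-\alpha)}\,x^2+o(x^2).
\]
At $(x,y)$ the left side is at most $f(y)$, by Proposition \ref{max} with $\sigma=n-s$. The coefficient of $x^2$ is positive at $y$, so that of $x^\alpha$ must be negative there.
\end{proof}

Taking $f=1$ gives (b). Taking for $f$ an eigenfunction gives (a) when $\hat R>0$. By conformal covariance, the positivity of the form $\int_MfP(\alpha)f$ does not depend on $\hat g$, so (a) holds for every representative.

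For (c) we use the Perron--Frobenius argument, as in \cite{GQ}. An eigenfunction $f$ for the lowest eigenvalue $\lambda$ maximizes $\langle P(-\alpha)f,f\rangle/\|f\|^2$. By (d) so does $|f|$, whence $|f|=\lambda P(-\alpha)|f|$. Since $0<\alpha<n$, the principal symbol shows that the kernel of $P(-\alpha)$ is positive near the diagonal. The zero set of $f$ is therefore open as well as closed. As $M$ is connected \cite{WY}, $f$ has a strict sign. Two such functions cannot be orthogonal, so $\lambda$ is simple. \qed

\end{document}
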